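\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tor}{\mathfrak t}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
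\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Isospectral deformations with prescribed isometry groups\\ and the inaudibility of Killing fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Given any finite list of compact Lie groups, we construct an isospectral deformation of nearly round
metrics on a lens space along which every group in the list occurs as the full isometry group. Hence no
non-trivial property of the isometry group, as an abstract Lie group, is a spectral invariant. We also
construct isospectral simply-connected manifolds of which one has a free isometric action of a torus of
any given dimension, while the other has no Killing fields, even locally.
\end{abstract}

\tableofcontents

\section{Introduction}

The isometry group of a closed Riemannian manifold acts on every eigenspace of the Laplacian, and so
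symmetry leaves traces in the spectrum. A generic metric has only simple eigenvalues \cite{Uhlenbeck},
whereas a single non-zero Killing field forces multiple ones. At the other extreme, the round spheres of
dimension at most six are determined by their spectra \cite{Tanno}. It is therefore natural to ask how
much of the symmetry of a manifold can be heard.

Some of it is known to be inaudible. Szab\'o \cite{Szabo} found a homogeneous manifold that is isospectral
to one that is not locally homogeneous. Miatello and Rossetti \cite{MR} found isospectral flat manifolds
with different first Betti numbers, so that the identity components of their isometry groups are tori of
different dimensions. In these examples, however, both manifolds have many local Killing fields.

Indeed, the standard constructions tend to preserve continuous symmetry. Suppose $X/\Gamma_1$ and
$X/\Gamma_2$ arise from Sunada's method \cite{Sunada}. The Killing fields of $X/\Gamma_i$ are the
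$\Gamma_i$-fixed vectors in the space of Killing fields of $X$, so the two isometry groups have the same
dimension. The torus method of Gordon and Schueth \cite{Gordon1, Gordon2, Schueth} can change the local
geometry, but it starts from a torus acting isometrically on both manifolds. We will also have use for a
third construction, which extends Sunada's to subgroups of positive dimension.

\begin{theorem}[Sutton, {\cite[Theorem 2.3]{Sutton}}]\label{Thm:Sutton}
Let $G$ be a compact Lie group of isometries of a closed Riemannian manifold $Y$. Let $H_1,H_2\leq G$ be
closed subgroups with $\dim E^{H_1}=\dim E^{H_2}$ for every finite dimensional representation $E$ of $G$.
If $H_1$ and $H_2$ act freely with totally geodesic orbits, then $Y/H_1$ and $Y/H_2$, with the submersion
metrics, are isospectral.
\end{theorem}

\noindent
Such subgroups are said to have the same \emph{dimension datum} \cite{LP}. The simply-connected examples
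obtained from this theorem in \cite{Sutton} and \cite{AYY} are homogeneous. This leaves the following
problem, to which we know of no answer in the literature.

\begin{question}
Must the isometry groups of two isospectral closed manifolds have anything in common? Does the spectrum of
a simply-connected manifold at least determine whether it has a non-zero Killing field?
\end{question}

We will show that both answers are negative.

\begin{mainresult}[Theorems \ref{Thm:Groups} and \ref{Thm:Killing}]\leavevmode
\begin{enumerate}
\item Let $K_1,\dots,K_r$ be compact Lie groups. There is a lens space $M$ carrying a continuous family
$(m_\tau)_{\tau\in\R}$ of mutually isospectral, real-analytic metrics such that
$$\Isom(M,m_i)\cong K_i\qquad\text{for } i=1,\dots,r.$$
The whole family can be taken arbitrarily close to the round metric.
\item For every $d\geq1$ there are isospectral, closed, simply-connected manifolds $M_1$ and $M_2$ such
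that a $d$-dimensional torus acts freely and isometrically on $M_2$, while no open subset of $M_1$ carries
a non-zero Killing field.
\end{enumerate}
\end{mainresult}

The groups in the first part may be disconnected, finite or trivial. For instance, a metric whose isometry
group is $E_8$ can be deformed, with no change in its spectrum, to a metric whose only isometry is the
identity. That each compact Lie group is the isometry group of \emph{some} closed manifold is a theorem of
Saerens and Zame \cite{SZ}; see also Bedford and Dadok \cite{BD}. The new point is that any finite number
of them can be realized with a single spectrum.

We prove the first part with the torus method, and there are two things to overcome. One is to break an
arbitrary group isospectrally, which we do with an explicit family of skew-symmetric matrices. The other is
to dispose of the torus itself. For this we divide by a cyclic group that normalizes the torus and commutes
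with none of its non-trivial elements. The second part combines Theorem~\ref{Thm:Sutton} with a pair of
subgroups found by An, Yu and Yu \cite{AYY}.

Section~\ref{Sec:Method} contains the version of the torus method that we need. In
Section~\ref{Sec:Round} we compute the full isometry groups of a class of nearly round metrics on spheres.
These two ingredients are put together in Section~\ref{Sec:Examples}. Section~\ref{Sec:Killing}, which is
independent of the others, treats Killing fields on simply-connected manifolds.

\medskip
\noindent
{\bf Notation.} The following conventions hold throughout.
\begin{enumerate}
\item Manifolds are connected. The Laplacian $\Delta$ is non-negative, and ``isospectral'' refers to its
spectrum on functions, with multiplicities.
\item If a Lie group acts on a manifold and $Z$ lies in its Lie algebra, then $Z^*$ is the vector field
generated by $Z$.
\item For one-forms we put $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. The one-form dual to a vector
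field $X$ is $X^\flat$.
\item $\Sp(n)$ is the group of matrices in $\U(2n)$ of the form
$\left(\begin{smallmatrix}a&-\bar b\\ b&\bar a\end{smallmatrix}\right)$, with $n\times n$ blocks.
\end{enumerate}

\section{An Equivariant Torus Method}\label{Sec:Method}

Without the group $\Gamma$, the theorem of this section is \cite[Theorem 1.6]{Schueth}, and we follow the
same proof. Quotients by groups that commute with the torus were studied in \cite{Rueckriemen, EW}. Here it
is essential that $\Gamma$ is only required to normalize it.

\subsection{Admissible Forms}

Let $(X,m)$ be a closed Riemannian manifold and $T\leq\Isom(X,m)$ a torus with Lie algebra $\tor$.

\begin{definition}
A $\tor$-valued one-form $\lambda$ on $X$ is {\bf admissible} if it is $T$-invariant and $\lambda(Z^*)=0$
for all $Z\in\tor$. In that case we put
$$m_\lambda(u,u')=m\bigl(u+\lambda(u)^*,\,u'+\lambda(u')^*\bigr),$$
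and for $\mu\in\tor^*$ we write $\lambda^\mu=\mu\circ\lambda$.
\end{definition}

The endomorphism $P:u\mapsto\lambda(u)^*$ of $TX$ has square zero. So $1+P$ has determinant one and
inverse $1-P$. It follows that $m_\lambda$ is a $T$-invariant metric with the same volume element as $m$,
and that
\begin{equation}\label{Eq:Dual}
|\xi|_{m_\lambda}=|\xi-\xi\circ P|_m\qquad\text{for every covector }\xi.
\end{equation}

An isometry $a$ of $m$ that normalizes $T$ acts on $\tor^*$ by $(a\mu)(Z)=\mu(a^{-1}Za)$. Directly from
the definition,
\begin{equation}\label{Eq:Pullback}
a^*(m_\lambda)=m_{\lambda_a},\qquad\text{where }(\lambda_a)^\mu=a^*(\lambda^{a\mu}).
\end{equation}
We say that $a$ {\bf preserves} $\lambda$ if $\lambda_a=\lambda$. It is then an isometry of $m_\lambda$.

\subsection{The Method}

Let $\Lambda\subset\tor^*$ be the weight lattice of $T$.

\begin{theorem}\label{Thm:Method}
Let $\lambda$ and $\lambda'$ be admissible. Let $\Gamma\leq\Isom(X,m)$ be a finite group that acts freely,
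normalizes $T$, and preserves $\lambda$ and $\lambda'$. Suppose that for each $\mu\in\Lambda$ there is an
isometry $F_\mu$ of $m$, commuting with $T$, such that
$$\lambda^\mu=F_\mu^*(\lambda'^\mu)\qquad\text{and}\qquad F_{\gamma\mu}=\gamma F_\mu\gamma^{-1}
\quad(\gamma\in\Gamma).$$
Then $m_\lambda$ and $m_{\lambda'}$ are isospectral on $X$, and so are the metrics they induce on
$X/\Gamma$.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the Sobolev space of complex functions with one derivative in $L^2$. For
$\mu\in\Lambda$ let $\mathcal H_\mu$ consist of the $f\in\mathcal H$ with $Z^*f=i\mu(Z)f$ for all
$Z\in\tor$. These subspaces span a dense subspace of $\mathcal H$. Because $T$ preserves both metrics, they
are mutually orthogonal for the $L^2$ product and for both energy forms
$$Q_\lambda(f)=\int_X|df|^2_{m_\lambda},\qquad Q_{\lambda'}(f)=\int_X|df|^2_{m_{\lambda'}}.$$
If $f\in\mathcal H_\mu$, then $df\circ P=if\lambda^\mu$. So \eqref{Eq:Dual} gives
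$$Q_\lambda(f)=\int_X|df-if\lambda^\mu|_m^2,$$
and likewise for $\lambda'$.

Define $U$ on $\mathcal H_\mu$ by $Uf=f\circ F_\mu$. This is a bijection of $\mathcal H_\mu$ that preserves
the $L^2$ norm, and the last formula shows that $Q_\lambda(Uf)=Q_{\lambda'}(f)$. Hence $U$ extends to a
bijection of $\mathcal H$ with the same two properties.

For $\gamma\in\Gamma$ and $f\in\mathcal H_\mu$, the function $f\circ\gamma^{-1}$ lies in
$\mathcal H_{\gamma\mu}$, and
$$U(f\circ\gamma^{-1})=f\circ\gamma^{-1}\circ F_{\gamma\mu}=f\circ F_\mu\circ\gamma^{-1}
=(Uf)\circ\gamma^{-1}.$$
Thus $U$ commutes with $\Gamma$ and restricts to a bijection of $\mathcal H^\Gamma$. Both assertions now
follow from the min-max principle, applied in $\mathcal H$ and in $\mathcal H^\Gamma$.
\end{proof}

\section{Isometries of Nearly Round Metrics}\label{Sec:Round}

To prescribe the \emph{full} isometry group we must exclude accidental isometries. We do this in two
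stages. A conformal factor confines the isometries to a given linear group, and an admissible form then
selects a subgroup of it. Conformal factors were used within the torus method in \cite{GS}.

In this section $V$ is a Euclidean space of dimension at least three, $S\subset V$ is its unit sphere,
$N=\dim S$, and $m^\circ$ is the round metric. The first stage rests on the following lemma. Constructions
of this kind go back to \cite{BD, SZ}.

\begin{lemma}\label{Lem:Polynomial}
Let $W$ be a Euclidean space and $L\leq\OO(W)$ a closed subgroup. Let $L$ act diagonally on
$V=W^k=W\otimes\R^k$, where $k\geq\dim W$. Then there is a sum $\varphi$ of homogeneous harmonic
polynomials of degrees at least two such that the stabilizer of $\varphi|_S$ in $\OO(V)$ is exactly $L$.
\end{lemma}

\begin{proof}
Suppose $a\in\OO(V)$ fixes every $L$-invariant polynomial. Among these are the quadratic forms
$\langle(1\otimes\sigma)v,v\rangle$, for $\sigma$ a symmetric $k\times k$ matrix, so $a$ commutes with each
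$1\otimes\sigma$. Symmetric matrices generate the full matrix algebra, and hence $a=b\otimes1$ with
$b\in\OO(W)$. Invariant polynomials separate the orbits of a compact group, so $av\in Lv$ for every $v$.
Taking $v=(w_1,\dots,w_k)$ with the $w_j$ spanning $W$, we get $b\in L$.

Every invariant polynomial is a sum of terms $|v|^{2j}p$, with $p$ invariant, homogeneous and harmonic.
Closed subgroups of $\OO(V)$ satisfy the descending chain condition. Therefore $L$ is the common stabilizer
of finitely many non-zero real homogeneous harmonic polynomials $p_1,\dots,p_s$ of positive degree. Choose
odd integers $d_j\geq3$ such that the numbers $d_j\deg p_j$ are distinct. Let $q_j$ be the homogeneous
harmonic polynomial congruent to $p_j^{d_j}$ modulo $|v|^2$, and put $\varphi=\sum_j q_j$. This is
$L$-invariant.

Conversely, let $a\in\OO(V)$ fix $\varphi|_S$. The $q_j|_S$ lie in different eigenspaces of $\Delta$, so
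$a$ fixes each $q_j$. Thus $(p_j\circ a)^{d_j}=p_j^{d_j}$ in the ring $\C[V]/(|v|^2)$, which is an integral
domain since $\dim V\geq3$. It follows that $p_j\circ a\equiv\eta p_j$ modulo $|v|^2$ for some $d_j$-th
root of unity $\eta$. No non-zero harmonic polynomial is divisible by $|v|^2$, so $p_j\circ a=\eta p_j$.
As $p_j$ is real and $d_j$ is odd, $\eta=1$. Hence $a\in L$.
\end{proof}

Fix $L$ and $\varphi$ as in the lemma. Assume that $L$ preserves each summand of an orthogonal
decomposition $V=V_0\oplus V_1$, and that $T\leq L$ is a normal torus acting trivially on $V_1$. We regard
$\so(V_1)$ as a subalgebra of $\so(V)$. A linear map $B:\tor^*\to\so(V_1)$ defines a $\tor$-valued one-form
$\lambda_B$ on $S$ by
$$\lambda_B^\mu(u)=\langle B(\mu)v,u\rangle\qquad(v\in S,\ u\in T_vS).$$
This form is admissible, since $T$ commutes with $B(\mu)$, and since $B(\mu)v\in V_1$ while $Zv\in V_0$ for
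$Z\in\tor$. For $a\in L$, the notation of \eqref{Eq:Pullback} gives
\begin{equation}\label{Eq:Ba}
(\lambda_B)_a=\lambda_{B_a},\qquad\text{where }B_a(\mu)=a^{-1}B(a\mu)\,a.
\end{equation}
We put
$$L_B=\{a\in L:B_a=B\},\qquad m_{B,\eps}=(e^{2\eps\varphi}m^\circ)_{\eps\lambda_B}.$$

\begin{proposition}\label{Prop:Isom}
For each $B$ and all sufficiently small $\eps>0$ we have $\Isom(S,m_{B,\eps})=L_B$.
\end{proposition}

\noindent
The proof uses two classical semicontinuity theorems.

\begin{theorem}[Ebin, {\cite[Theorem 8.1]{Ebin}}]\label{Thm:Ebin}
Let $g_j\to g$ be metrics on a closed manifold, converging in $C^\infty$. For large $j$ there are
diffeomorphisms $\psi_j$, converging to the identity in $C^\infty$, such that
$\psi_j^{-1}\Isom(g_j)\,\psi_j\leq\Isom(g)$.
\end{theorem}

\begin{theorem}[Montgomery--Zippin, \cite{MZ}]\label{Thm:MZ}
A compact subgroup $H$ of a Lie group $G$ has a neighborhood such that every closed subgroup contained in
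that neighborhood is conjugate in $G$ to a subgroup of $H$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{Prop:Isom}]
By \eqref{Eq:Pullback} and \eqref{Eq:Ba}, $L_B$ acts by isometries for every $\eps$. We prove that there
are no others.

\smallskip\noindent
\emph{Step 1: the first variation of the metric.} Let $(Z_j)$ be a basis of $\tor$ with dual basis
$(\mu_j)$. Consider the Killing fields $\xi_j(v)=B(\mu_j)v$ and $\eta_j(v)=Z_jv$ of $m^\circ$. The
derivative of $m_{B,\eps}$ at $\eps=0$ is $2\varphi m^\circ+h_B$, where
$$h_B=\sum_j\xi_j^\flat\odot\eta_j^\flat.$$
Each $\xi_j$ is orthogonal to each $\eta_l$, so $h_B$ is trace-free. Killing fields have no divergence, so
the divergence of $h_B$ is dual to $\sum_j(\nabla_{\xi_j}\eta_j+\nabla_{\eta_j}\xi_j)$. This is the
tangential part of $\sum_j(Z_jB(\mu_j)+B(\mu_j)Z_j)v$, which is zero. Thus $h_B$ is also divergence-free.

Moreover $h_B$ determines $B$. Indeed
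$h_B(\eta_l,\cdot)=\sum_j\langle\eta_j,\eta_l\rangle\,\xi_j^\flat$, and the $\eta_j$ are linearly
independent on a dense subset of $S$ because $T$ acts effectively.

\smallskip\noindent
\emph{Step 2: the first variation of the Ricci tensor.} For a metric $g$ on $S$ put
$\E(g)=\Ric_g-(N-1)g$. This tensor is preserved by the isometries of $g$, and $\E(m^\circ)=0$. The standard
variation formulas \cite[1.159, 1.174]{Besse} show that $\eps^{-1}\E(m_{B,\eps})$ converges smoothly, as
$\eps\to0$, to
$$R=-(N-2)\nabla d\varphi+\bigl(\Delta\varphi-2(N-1)\varphi\bigr)m^\circ
+\bigl(\tfrac12\nabla^*\nabla+1\bigr)h_B.$$

We claim that any $a\in\OO(V)$ fixing $R$ lies in $L_B$. The trace of $R$ is
$2(N-1)(\Delta-N)\varphi$, so $\varphi\circ a-\varphi$ is a spherical harmonic of degree one. But $\varphi$
has no component of degree one. Hence $\varphi\circ a=\varphi$ and $a\in L$. It follows that $a$ fixes
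$(\frac12\nabla^*\nabla+1)h_B$. This operator is injective and commutes with $a$, so $a^*h_B=h_B$. By
\eqref{Eq:Pullback} and \eqref{Eq:Ba} we have $a^*h_B=h_{B_a}$, and Step~1 gives $B_a=B$. This proves the
claim.

\smallskip\noindent
\emph{Step 3: conclusion.} Let $\eps_j\to0$ be any sequence of positive numbers, and put
$I_j=\Isom(S,m_{B,\eps_j})$. It suffices to show that $I_j=L_B$ for large $j$. Theorem~\ref{Thm:Ebin}
provides diffeomorphisms $\psi_j\to\mathrm{id}$ with $J_j=\psi_j^{-1}I_j\psi_j\leq\OO(V)$. The group $J_j$
fixes the tensor $\eps_j^{-1}\psi_j^*\E(m_{B,\eps_j})$, and these tensors converge uniformly to $R$. So
every limit point of a sequence $a_j\in J_j$ fixes $R$, and lies in $L_B$ by Step~2.

Since $\OO(V)$ is compact, $J_j$ eventually lies in any given neighborhood of $L_B$. By
Theorem~\ref{Thm:MZ}, $I_j$ is then isomorphic to a closed subgroup of $L_B$. On the other hand
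$L_B\leq I_j$. These two compact Lie groups therefore have the same dimension and the same number of
components, and so they are equal.
\end{proof}

\section{Building the Deformations}\label{Sec:Examples}

Let $K_1,\dots,K_r$ be compact Lie groups. Choose for each $K_i$ a faithful orthogonal representation with
a non-zero fixed vector, adding a trivial summand if necessary. In a suitable orthonormal basis we then
have $K_i\leq\OO(n_i)$ fixing $(1,\dots,1)$. In particular,
\begin{equation}\label{Eq:Diagonal}
\text{the identity is the only diagonal matrix in }K_i.
\end{equation}
Put $n=\sum_i n_i$, and embed $K=K_1\times\dots\times K_r$ in $\OO(n)$ block diagonally.

\subsection{The Groups}

Let $\zeta=e^{2\pi i/36}$ and $\omega=\zeta^6$. We work in $W=W_0\oplus W_1$, where $W_0=\C^6$ has basis
$e_0,\dots,e_5$, and $W_1=\C^n\oplus\C^n\oplus\C^n$ has elements $(x,y,z)$.

Take $\tor=\C$, and identify $\tor^*$ with $\C$ by $\mu(Z)=\Real(\bar\mu Z)$. Let $Z\in\tor$ act by zero on
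$W_1$ and by
$$Ze_j=i\Real(\bar\omega^{\,j}Z)\,e_j$$
on $W_0$. The weights $\omega^j$ generate the lattice $\Z[\omega]$, so this action exponentiates to a
two-dimensional torus $T\leq\OO(W)$.

Next define $\gamma\in\OO(W)$ to be the complex linear map with
$$\gamma e_j=e_{j+1}\quad(0\leq j\leq4),\qquad\gamma e_5=\omega e_0,\qquad
\gamma(x,y,z)=\zeta\,(x,\omega y,\bar\omega z).$$
Its eigenvalues are the $\zeta^{1+6j}$ on $W_0$, and $\zeta,\zeta^7,\zeta^{-5}$ on $W_1$. All of them are
primitive $36$th roots of unity. Hence $\Gamma=\langle\gamma\rangle\cong\Z/36$ acts freely on the non-zero
vectors of every power $W^k$. Since $T$ fixes $W_1$, we have $T\cap\Gamma=\{1\}$.

From the definitions, $\gamma Z\gamma^{-1}=\omega Z$ for $Z\in\tor$, and $\gamma\mu=\omega\mu$ for
$\mu\in\tor^*$. As $\omega-1=\omega^2$, it follows that
$\gamma t\gamma^{-1}t^{-1}=\gamma^2t\gamma^{-2}$ for $t\in T$. Therefore
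\begin{equation}\label{Eq:NoFixed}
\text{the identity is the only element of $T$ that commutes with $\gamma$.}
\end{equation}

Finally, let $K$ act on $x$ and let $\Sp(n)$ act on $(y,z)$, both acting trivially on the remaining
coordinates. On $W_1$ the map $\gamma$ is the scalar $\zeta$ times the element
$D=\diag(\omega I,\bar\omega I)$ of $\Sp(n)$. So $\gamma$ commutes with $K$ and normalizes $\Sp(n)$, and
$$L=(T\times K\times\Sp(n))\cdot\Gamma$$
is a closed subgroup of $\OO(W)$ in which $T$ is normal.

Fix $k\geq\dim_\R W=6n+12$, and put $V=W^k$, $V_0=W_0^k$ and $V_1=W_1^k$. Choose $\varphi$ as in
Lemma~\ref{Lem:Polynomial}. We are now in the setting of Section~\ref{Sec:Round}, and $M=S/\Gamma$ is a
lens space.

\subsection{The Metrics}

Let $\Theta$ be a real diagonal $n\times n$ matrix with entries in $[0,1]$. For $\mu\in\tor^*=\C$ define
$$A_\Theta(\mu)=\begin{pmatrix}\mu\cos\Theta\\ \bar\mu\sin\Theta\end{pmatrix}:\C^n\to\C^{2n},\qquad
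B_\Theta(\mu)=\begin{pmatrix}0&-A_\Theta(\mu)^*\\ A_\Theta(\mu)&0\end{pmatrix}.$$
Here $B_\Theta(\mu)$ acts on the first copy of $W_1=\C^n\oplus\C^{2n}$ in $V$, and is zero on its
orthogonal complement. The map $B_\Theta:\tor^*\to\so(V_1)$ is real linear. Since
$DA_\Theta(\mu)=A_\Theta(\omega\mu)$, we have $\gamma B_\Theta(\mu)\gamma^{-1}=B_\Theta(\gamma\mu)$. Thus
$\Gamma\leq L_{B_\Theta}$, and $m_{B_\Theta,\eps}$ descends to a metric $g_{\Theta,\eps}$ on $M$.

\begin{lemma}\label{Lem:Isospectral}
For fixed $\eps$, the spectra of $(S,m_{B_\Theta,\eps})$ and of $(M,g_{\Theta,\eps})$ do not depend on
$\Theta$.
\end{lemma}

\begin{proof}
Put $F_0=1$. For $\mu\neq0$ put
$$F_\mu=\begin{pmatrix}\cos\Theta&-(\mu/\bar\mu)\sin\Theta\\
(\bar\mu/\mu)\sin\Theta&\cos\Theta\end{pmatrix}\in\Sp(n)\leq L.$$
This is an isometry of $e^{2\eps\varphi}m^\circ$ that commutes with $T$. We have
$F_\mu A_0(\mu)=A_\Theta(\mu)$, so $F_\mu B_0(\mu)F_\mu^{-1}=B_\Theta(\mu)$. In other words,
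$\lambda_{B_0}^\mu=F_\mu^*(\lambda_{B_\Theta}^\mu)$. Conjugation by $D$ multiplies the upper right block of
$F_\mu$ by $\omega^2$ and the lower left block by $\bar\omega^2$, so
$$\gamma F_\mu\gamma^{-1}=DF_\mu D^{-1}=F_{\omega\mu}=F_{\gamma\mu}.$$
Now apply Theorem~\ref{Thm:Method} to the metric $e^{2\eps\varphi}m^\circ$ and the forms
$\eps\lambda_{B_0}$ and $\eps\lambda_{B_\Theta}$.
\end{proof}

The isometry group, on the other hand, does depend on $\Theta$. Let
$K_\Theta=\{\kappa\in K:\kappa\Theta=\Theta\kappa\}$.

\begin{lemma}\label{Lem:Centralizer}
For each $\Theta$ and all sufficiently small $\eps>0$,
$$\Isom(S,m_{B_\Theta,\eps})\cong(T\rtimes\Gamma)\times K_\Theta\qquad\text{and}\qquad
\Isom(M,g_{\Theta,\eps})\cong K_\Theta.$$
\end{lemma}

\begin{proof}
By Proposition~\ref{Prop:Isom} the first group is $L_{B_\Theta}$. It contains $T$ and $\Gamma$, so it
remains to find the pairs $(\kappa,s)\in K\times\Sp(n)$ that it contains. These are the pairs with
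$sA_\Theta(\mu)=A_\Theta(\mu)\kappa$ for all $\mu$. Comparing the coefficients of $\mu$ gives
\begin{equation}\label{Eq:Cos}
s\begin{pmatrix}\cos\Theta\\0\end{pmatrix}=\begin{pmatrix}\cos\Theta\\0\end{pmatrix}\kappa.
\end{equation}
Multiplying each side on the left by its adjoint, we obtain
$\cos^2\Theta=\kappa^{-1}(\cos^2\Theta)\kappa$. Since $\cos^2$ is injective on $[0,1]$, this means that
$\kappa\in K_\Theta$. As $\cos\Theta$ is invertible, \eqref{Eq:Cos} then says that the first block column
of $s$ is $\binom{\kappa}{0}$. Hence $s=\diag(\kappa,\kappa)$, because $s\in\Sp(n)$ and $\kappa$ is real.
Conversely, every such pair lies in $L_{B_\Theta}$.

These pairs form a copy of $K_\Theta$ that commutes with $T$ and $\Gamma$ and acts trivially on $W_0$. The
group $T\Gamma$ acts faithfully on $W_0$. Indeed, if $t\gamma^j$ is trivial on $W_0$, then $t$ commutes
with $\gamma$, so $t=1$ by \eqref{Eq:NoFixed}, and then $\gamma^j=1$. This proves that
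$L_{B_\Theta}=(T\rtimes\Gamma)\times K_\Theta$.

Since $S$ is simply-connected, $\Isom(M,g_{\Theta,\eps})$ is the quotient by $\Gamma$ of the normalizer of
$\Gamma$ in $L_{B_\Theta}$. If $t\in T$ normalizes $\Gamma$, then
$t\gamma t^{-1}\gamma^{-1}\in T\cap\Gamma=\{1\}$, and so $t=1$ by \eqref{Eq:NoFixed}. The normalizer is
therefore $\Gamma\times K_\Theta$.
\end{proof}

It remains to choose a path of matrices. For $\tau\in\R$ let $\Theta(\tau)$ be the diagonal matrix whose
$i$-th block is
$$\frac{(\tau-i)^2}{1+(\tau-i)^2}\cdot\diag\Bigl(\frac1{n_i},\frac2{n_i},\dots,1\Bigr).$$
At $\tau=i$ the $i$-th block vanishes, while every other block has distinct diagonal entries. A matrix
commuting with such a block is diagonal, so \eqref{Eq:Diagonal} gives $K_{\Theta(i)}=K_i$.

Take $\eps>0$ so small that Lemma~\ref{Lem:Centralizer} applies to $\Theta(1),\dots,\Theta(r)$, and put
$m_\tau=g_{\Theta(\tau),\eps}$. These metrics are real-analytic, and they are isospectral by
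Lemma~\ref{Lem:Isospectral}. As $\eps\to0$ they converge smoothly to the round metric, uniformly in $\tau$,
because $\Theta$ ranges over a compact set. We have proved the first part of the Main Result.

\begin{theorem}\label{Thm:Groups}
Let $K_1,\dots,K_r$ be compact Lie groups. There is a lens space $M$, with fundamental group $\Z/36$, such
that every $C^\infty$-neighborhood of its round metric contains a continuous family $(m_\tau)_{\tau\in\R}$
of mutually isospectral real-analytic metrics with $\Isom(M,m_i)\cong K_i$ for $i=1,\dots,r$.
\end{theorem}

\begin{remark} Three comments are in order.
\begin{enumerate}
\item The metrics are as close to constant curvature as we please. So no strict pinching condition on the
sectional curvature makes the isometry group audible.
\item By Lemmas~\ref{Lem:Isospectral} and~\ref{Lem:Centralizer}, the lifted metrics form an isospectral
deformation on the \emph{sphere} $S$, with isometry groups $(T^2\rtimes\Z/36)\times K_i$. Thus the
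semisimple part of the isometry group is arbitrary even among simply-connected manifolds.
\item The dimension of $M$ is $k(6n+12)-1$, for any $k\geq6n+12$. We have not tried to make it small.
\end{enumerate}
\end{remark}

\section{Killing Fields and Dimension Data}\label{Sec:Killing}

In the preceding examples the torus disappears from $M$ but survives on its universal cover. We now show
that the existence of Killing fields is inaudible even for simply-connected manifolds, and even locally.

\begin{theorem}\label{Thm:Killing}
For every $d\geq1$ there are isospectral, closed, simply-connected, real-analytic Riemannian manifolds
$M_1$ and $M_2$ of dimension $26d+2$ such that:
\begin{enumerate}
\item no open subset of $M_1$ carries a non-zero Killing field;
\item a $d$-dimensional torus acts freely and isometrically on $M_2$.
\end{enumerate}
\end{theorem}

\noindent
We will use the following pair of subgroups.

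\begin{theorem}[An--Yu--Yu, {\cite[Theorem 1.5]{AYY}}]\label{Thm:AYY}
The subgroups
$$\{\diag(A,\bar A):A\in\U(3)\}\qquad\text{and}\qquad\{\diag(A,A'):A\in\Sp(1),\ A'\in\SO(4)\}$$
of $\SU(6)$ have the same dimension datum.
\end{theorem}

Let $G=\SU(6)^d$, and let $H_1$ and $H_2$ be the $d$-th powers of these two subgroups, in the order given.
Irreducible representations of $G$ are outer tensor products, so $H_1$ and $H_2$ again have the same
dimension datum.

What distinguishes them for our purposes is the position of their centralizers. Under $\U(3)$ the space
$\C^6$ is a sum of two inequivalent irreducible representations. So the centralizer of this group in
$\mathfrak{su}(6)$ is spanned by $\diag(iI_3,-iI_3)$, which belongs to its Lie algebra. Hence
$(\g/\h_1)^{H_1}=0$, that is,
\begin{equation}\label{Eq:NoInvariant}
G/H_1\text{ has no non-zero $G$-invariant vector field.}
\end{equation}
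In contrast, the circle $\{\diag(u^2I_2,u^{-1}I_4):|u|=1\}$ centralizes $\Sp(1)\times\SO(4)$ and meets it
only where $u=\pm1$. Thus $H_2$ is centralized by a $d$-dimensional torus $C\leq G$ with $C\cap H_2$
finite. The plan is to destroy the left action of $G$ by a connection, so that only the action of the
centralizer remains.

\begin{proof}[Proof of Theorem~\ref{Thm:Killing}]
Let $\Sigma$ be an ellipsoid in $\R^3$ with three distinct axes. It has no non-zero Killing field: such a
field would vanish at the six isolated critical points of the Gauss curvature, whereas a non-zero Killing
field on a two-sphere has only two zeros. Let $(Z_a)$ be a basis of $\g$. Choose real-analytic functions
$f_a$ on $\Sigma$ with linearly independent differentials, and put
$$\alpha_a=*df_a,\qquad\alpha=\sum_a\alpha_a\otimes Z_a.$$
The one-forms $\alpha_a$ are coclosed and linearly independent over $\R$.

Give $G$ a bi-invariant metric and $G/H_i$ the induced metric. Put $Y=\Sigma\times G$ and
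$M_i=\Sigma\times G/H_i$. The $M_i$ have dimension $26d+2$, and they are simply-connected because $G$ is
simply-connected and $H_i$ is connected. On each of these three spaces let $G$ act by left multiplication,
let $m$ be the product metric, and define the real-analytic metric
$$m_\eps(u,u')=m\bigl(u+\eps\alpha(u)^*,\,u'+\eps\alpha(u')^*\bigr).$$
The projections $Y\to M_i$ are Riemannian submersions for $m$, and they intertwine the maps
$u\mapsto u+\eps\alpha(u)^*$. So they are Riemannian submersions for $m_\eps$ too.

\smallskip\noindent
\emph{Isospectrality.} Right multiplication by $G$ is a free isometric action on $(Y,m_\eps)$. The metric
$m_\eps$ restricts to the given bi-invariant metric on each $\{p\}\times G$, so the Killing fields of this
action have constant length. The integral curves of such fields are geodesics, and therefore the orbits of
$H_1$ and $H_2$ are totally geodesic. By Theorem~\ref{Thm:Sutton}, $(M_1,m_\eps)$ and $(M_2,m_\eps)$ are
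isospectral for every $\eps$.

\smallskip\noindent
\emph{The torus action on $M_2$.} Right multiplication by $C$ commutes with $H_2$. It descends to a free
isometric action of the torus $C/(C\cap H_2)$ on $(M_2,m_\eps)$.

\smallskip\noindent
\emph{The absence of Killing fields on $M_1$.} On $M_1$ we have $m_\eps=m+\eps h+O(\eps^2)$, where
$$h=\sum_a\alpha_a\odot(Z_a^*)^\flat.$$
This tensor is divergence-free for $m$. Indeed, $\alpha_a$ and $Z_a^*$ are divergence-free, and since they
come from different factors of a Riemannian product, each is parallel in the direction of the other.

Suppose that $m_{\eps_j}$ has a non-zero Killing field $X_j$ for some sequence of positive numbers
$\eps_j\to0$. Normalize the $1$-jet of $X_j$ at a fixed point to have norm one. Along each geodesic, the
$1$-jet of a Killing field satisfies a linear differential equation whose coefficients are given by the
curvature. So, after passing to a subsequence, $X_j$ converges in $C^1$ to a non-zero Killing field $X$ of
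$m$. The equation $\Lie_{X_j}m_{\eps_j}=0$ reads
$$\Lie_{X_j}m+\eps_j\Lie_{X_j}h=O(\eps_j^2).$$
The tensor $\Lie_Xh$ is divergence-free, because $X$ is a Killing field of $m$. It is therefore
$L^2$-orthogonal to $\Lie_{X_j}m$. Take the $L^2$ product of the displayed equation with $\Lie_Xh$, divide
by $\eps_j$, and let $j\to\infty$. The result is $\Lie_Xh=0$.

A Killing field on a product of closed simply-connected manifolds is a sum of Killing fields of the factors
\cite[Theorem VI.3.5]{KN}. As $\Sigma$ has none, $X$ is a Killing field of $G/H_1$. Hence
$$0=\Lie_Xh=\sum_a\alpha_a\odot[X,Z_a^*]^\flat.$$
The $\alpha_a$ are linearly independent forms on $\Sigma$, and the brackets are fields on $G/H_1$, so
$[X,Z_a^*]=0$ for all $a$. Thus $X$ is $G$-invariant, contradicting \eqref{Eq:NoInvariant}.

We conclude that $(M_1,m_\eps)$ has no non-zero Killing field once $\eps>0$ is small. By a theorem of
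Nomizu \cite{Nomizu}, a Killing field on a connected open subset of a simply-connected real-analytic
Riemannian manifold extends to the whole manifold. So there are no local Killing fields either.
\end{proof}

\begin{remark}
We do not know whether Theorem~\ref{Thm:Groups} holds in full with $M$ simply-connected. The spheres of
Section~\ref{Sec:Examples} retain a common two-torus of isometries, and Theorem~\ref{Thm:Killing} removes
only a torus. In particular, we leave open whether a simply-connected manifold with an effective isometric
action of $\SU(2)$ can be isospectral to one with finite isometry group.
\end{remark}

\end{document}
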